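# The BGW–NBI correspondence for all simply-laced Drinfeld–Sokolov hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Yang used the Galilean symmetry of the KdV hierarchy to identify the generalized Brézin–Gross–Witten (BGW) partition function with the non-abelian Born–Infeld (NBI) partition function. We extend this correspondence to the Drinfeld–Sokolov hierarchy of every ADE Lie algebra and to all values of the BGW parameters. We construct NBI classes for any convergent, generically semisimple, homogeneous cohomological field theory of charge $d\ne1$. With at least one marked point, these classes have no poles on the discriminant. In type ADE they are polynomial in the parameters and specialize to analogues of Norbury's Theta class. Without marked points, their integrals are explicit sums over the positive roots.

## 1. Introduction

### 1.1. Known results

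Xu and Yang [XY] integrated the Galilean symmetry for KdV and for all semisimple Frobenius manifolds. Their BGW–NBI correspondence [XY, Theorem 3] concerns KdV only. It is essentially equivalent to the WK–BGW correspondence of [YZa]. It expresses the generalized BGW correlators through the Kazarian–Norbury classes $K_m$ [KN], defined by
$$\sum_mK_m=e^{\sum_{j\ge1}s_j\kappa_j},\qquad e^{-\sum_{j\ge1} s_jz^j}=\sum_{k\ge0}(-1)^k(2k+1)!!\,z^k .$$
We use the following result of Chidambaram, Garcia-Failde and Giacchetto as an input. All degrees are complex degrees.

**Theorem K** ([CGG, Corollary C]). *In $H^*(\overline{\mathcal M}_{g,n})$ one has $K_m=0$ for $m>2g-2+n$, unless $n=0$ and $m=3g-3$. For $g\ge2$,*
$$\int_{\overline{\mathcal M}_g}K_{3g-3}=\chi_g:=\frac{(-1)^gB_{2g}}{2g(2g-2)}.$$

For $n>0$, Genlik and Janda [GJ] have lifted the vanishing to the Chow ring. In higher rank, the best results we know are the following.

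* Generalized BGW tau-functions of Drinfeld–Sokolov (DS) hierarchies were defined by Dubrovin–Yang–Zagier (see [YZh]) and by Liu–Wu–Zhang [LWZ]. In type $A_{r-1}$ they have $r-1$ parameters, and Yang–Zhou [YZh] proved W-constraints for them.
* Bouchard–Chidambaram–Giacchetto–Shadrin [BCGS] interpreted these functions by intersection numbers in type A, for particular values of the parameters. The negative $r$-spin theory of [CGG, GJZ] gives a different tau-function when $r\ge3$.
* Hock [H] proved a Bernoulli formula, conjectured in [BCU], for the free energies of a family of spectral curves of type A. It is the topological recursion counterpart of the type A case of (5) below.

### 1.2. NBI classes

Let $\Omega$ be a homogeneous cohomological field theory (CohFT) on an $\ell$-dimensional space $(H,\eta)$, with flat unit $e$, Euler field $E$ and charge $d\neq1$. Assume that the shifts
$$\Omega^v_{g,n}=\sum_m\frac1{m!}\pi_*\Omega_{g,n+m}(\dots,v^{\otimes m})$$
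are holomorphic on a connected open set $M\subset H$ containing $0$. Assume also that the product $\circ=\circ_v$ is generically semisimple. Put
$$U=E\circ,\qquad \mu=1-\tfrac d2-\nabla E,\qquad D=z\partial_z+\mu+\tfrac12 .$$
The operator $\mu$ is skew for $\eta$, and $\mu e=-\frac d2e$. Off the discriminant $\Delta=\{\det U=0\}$ define
$$\xi_0=e,\qquad U\xi_{k+1}=(\mu+k+\tfrac12)\xi_k,\qquad N_v(z)=\sum_{k\ge1}(-z)^k\xi_k. \tag{1}$$

Write $\Omega^v[q]$ for the theory obtained from $\Omega^v$ by moving the dilaton shift from $-ze$ to $q(z)\in zH[[z]]$. It is a finite sum of tautological classes over stable graphs at generic $v$, and is defined in §2. The **NBI classes** and their potential are
$$\Theta^v=\Omega^v[N_v],\qquad \mathcal A_v(r)=\sum_{g\ge0,\,n\ge1}\frac{\epsilon^{2g-2}}{n!}\int_{\overline{\mathcal M}_{g,n}}\Theta^v_{g,n}\bigl(r(\psi_1),\dots,r(\psi_n)\bigr),$$
where $r=\sum r_kz^k\in H[z]$ and unstable terms are omitted. We write $[\,\cdot\,]_+$ for the part with nonnegative powers of $z$, and $\partial_Y$ for the derivative in the direction $Y$.

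**Theorem A.**

1. *For $n\ge1$, the class $\Theta^v_{g,n}$ extends holomorphically to all of $M$. So do the components of $\Theta^v_{g,0}$ of degree less than $3g-3$.*
2. *Put $c_\Omega=\frac{(3-d)\ell}{48}+\int_{\overline{\mathcal M}_{1,1}}\Omega^v_{1,1}(E)$. Then*
$$\partial_{[(D+U/z)r]_+-\frac{1-d}2e}\,\mathcal A_v+\frac{\eta(Ur_0,r_0)}{2\epsilon^2}+c_\Omega=0. \tag{2}$$
*If $U$ has distinct nonzero eigenvalues, then $e^{\mathcal A_v}$ is a tau-function of the Dubrovin–Zhang hierarchy of $\Omega^v$.*

### 1.3. The correspondence

Let $\mathfrak g$ be a simple Lie algebra of type ADE. Let $\mathfrak h$ be a Cartan subalgebra, $W$ the Weyl group, $h$ the Coxeter number, $1=m_1\le\dots\le m_\ell$ the exponents and $\rho$ the Weyl vector. Roots satisfy $(\alpha,\alpha)=2$.

Let $\Omega$ be the Fan–Jarvis–Ruan–Witten CohFT whose Frobenius manifold is $\mathfrak h/W$ [FJR]. In type $A_{r-1}$ this is Witten's $r$-spin class. Here $M=H$ and $d=1-2/h$, and $H$ has a basis $e_1=e,\dots,e_\ell$ with $\mu e_i=(\frac{m_i}h-\frac12)e_i$. Let $\varpi:\mathfrak h\to H$ be the quotient map, normalized in §4 and §6. Write $t=\sum t^{i,k}e_iz^k$ and $X=t^{1,0}$.

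Let $I$ be the sum of the negative simple root vectors. For $a\in\mathfrak h$, the **generalized BGW tau-function** $Z_a^{\rm BGW}$ is the tau-function of the DS hierarchy with initial Lax operator
$$\epsilon\partial_X+I+\frac{\sqrt{-1}\,h\,a-\epsilon\rho}{1-X}, \tag{3}$$
normalized so that $Z^{\rm BGW}_a(0)=1$ and $\partial_{D(t-e)}\log Z_a^{\rm BGW}$ is independent of $t$. The initial operator determines $\log Z$ up to an affine function of $t$. Since $D$ is invertible on $H[z]$, at most one function meets these conditions.

Define $S_v(z)=\sum_{k\ge0}S_kz^{-k}$ and a symmetric bilinear form $Q_v$ on $H[z]$ as in [G1]. At $v=0$ they equal $1$ and $0$, and for $A\in H$,
$$z\,\partial_AS_v=A\circ S_v,\qquad \partial_AQ_v(t,t)=\eta(A\circ r_0,r_0),\quad r=[S_vt]_+ .$$

**Theorem B (BGW–NBI correspondence).** *For every $a\in\mathfrak h$, with $v=\varpi(ha)$,*
$$\log Z_a^{\rm BGW}(t)=\mathcal A_v\bigl([S_vt]_+\bigr)+\frac1{\epsilon^2}\Bigl(\frac12Q_v(t,t)+\frac1hQ_v(e,D^{-1}t)\Bigr). \tag{4}$$
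*At $\epsilon=1$, every initial datum of the form $w_i=c_i(1-X)^{-m_i-1}$ in the normal coordinates $w_i$ arises from exactly one $W$-orbit of $a$.*

**Theorem C.** *Let $v=\varpi(ha)$ and*
$$j_0=3g-3+n-\frac{2g-2+n-(m_{i_1}+\dots+m_{i_n})}h .$$
*Unless $(n,j)=(0,3g-3)$, the degree $j$ part of $\Theta^v_{g,n}(e_{i_1},\dots,e_{i_n})$ is a $W$-invariant homogeneous polynomial in $a$ of degree $h(j_0-j)$. In particular it vanishes for $j>j_0$. For $g\ge2$,*
$$\int_{\overline{\mathcal M}_g}\Theta^v_{g,0}=\frac{(-1)^gB_{2g}}{2g(2g-2)}\sum_{\alpha>0}\frac1{(\alpha,a)^{2g-2}}. \tag{5}$$

**Corollary.** *For $n\geq1$, the classes $\Theta^0_{g,n}$ are tautological, have pure degree $j_0$, and satisfy the CohFT gluing axioms. Their partition function $e^{\mathcal A_0}$ is the DS tau-function with initial operator $\epsilon\partial_X+I-\epsilon\rho/(1-X)$.*

Indeed, being tautological and satisfying the gluing axioms are closed conditions, and they hold for generic $v$ by construction. The other assertions are Theorems B and C at $a=0$. For $A_1$ the class is Norbury's Theta class, by [CGG].

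**Comparison with [XY].** For $v=se$ we have $S_v=e^{s/z}$. Then $[S_vt]_+$ and $\frac12Q_v(t,t)$ are the Galilean times $\mathbf t^{\rm G}(\mathbf t;s)$ and the function $g(\mathbf t;s)$ of [XY]. For $A_1$, put $(\alpha,a)^2=x^2/2$. Then
$$v=\frac{x^2}4,\qquad N_v=\sum_{k\ge1}(2k-1)!!\Bigl(-\frac{2z}{x^2}\Bigr)^k,\qquad \frac12Q_v(e,D^{-1}t)=\sum_k\frac{v^{k+1}t_k}{(k+1)!\,(2k+1)} .$$
Thus (4) and (5) reduce to [XY, Theorem 3], apart from the normalizing constants chosen there in genera 0 and 1.

To our knowledge, the following are new in rank greater than one: Theorem A, Theorem B, the polynomiality in Theorem C, and formula (5) in types D and E. We do not claim that the vanishing relations go beyond Pixton's. The method of checking regularity in codimension one against a model theory follows Givental [G2] and Milanov [M].

## 2. Moving the dilaton shift

For $y=-bz\exp(-\sum_{j\ge1}s_jz^j)$, with $b\ne0$ and arbitrary $s_j$, put
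$$\kappa_{g,n}[y]=b^{2-2g-n}\exp\sum_js_j\kappa_j .$$
The relation $\kappa_j=\pi^*\kappa_j+\psi_{n+1}^j$ gives
$$\kappa_{g,n+1}[y]=-\frac{\psi_{n+1}}{y(\psi_{n+1})}\,\pi^*\kappa_{g,n}[y].$$
Hence the derivative of $\kappa_{g,n}[y]$ in a direction $\delta\in z\mathbb C[[z]]$ is $\pi_*(\kappa_{g,n+1}[y]\,\delta(\psi_{n+1}))$. Iterating gives the Taylor series
$$\kappa_{g,n}[y+\delta]=\sum_m\frac1{m!}\pi_*\bigl(\kappa_{g,n+m}[y]\,\delta(\psi_{n+1})\cdots\delta(\psi_{n+m})\bigr). \tag{6}$$

Call $v$ *tame* if the eigenvalues $u_1,\dots,u_\ell$ of $U$ are distinct. The non-tame points form a proper analytic subset $\mathcal B\subset M$. Near a tame point there are holomorphic idempotents $\mathbf 1_i$ with $U\mathbf 1_i=u_i\mathbf 1_i$. Put $\eta_i=\eta(\mathbf 1_i,\mathbf 1_i)$. There is a unique $R=1+R_1z+\cdots$, with holomorphic coefficients, such that
$$[R_{m+1},U]=(m+\mu)R_m. \tag{7}$$

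Let $q=\sum_{k\ge1}q_kz^k$ with $q_1$ invertible for $\circ$, and write $R^{-1}q=\sum_iy^i(z)\mathbf 1_i$. Define $\Omega^v_{g,n}[q]$ by Givental's sum over stable graphs [PPZ, §2], with the following factors:

* $R^{-1}(\psi)$ at a leg;
* $\bigl(\eta^{-1}-R^{-1}(\psi')\eta^{-1}R^{-1}(\psi'')^{T}\bigr)/(\psi'+\psi'')$ at an edge;
* $\eta_i^{1-g'}\kappa_{g',n'}[y^i]$ at a vertex of genus $g'$, valence $n'$ and idempotent label $i$.

This is a CohFT, and Teleman's theorem [T] says that $\Omega^v[-ze]=\Omega^v$. Clearly
$$\Omega^v_{g,n}[sq]=s^{2-2g-n}\,\Omega^v_{g,n}[q]\qquad(s\in\mathbb C^*). \tag{8}$$

**Lemma 1.** *The Taylor series of $\Omega^v_{g,n}[-ze+T]$ in $T\in zH[[z]]$ is*
$$\sum_m\frac1{m!}\pi_*\Omega^v_{g,n+m}\bigl(\dots,T(\psi_{n+1}),\dots,T(\psi_{n+m})\bigr). \tag{9}$$
*For some $L=L(g,n)$, the class $\det(q_1\circ)^L\,\Omega^v_{g,n}[q]$ is a polynomial in $q_1,\dots,q_{3g-2+n}$ whose coefficients extend holomorphically to $M$. These coefficients are polynomial in $v$ if all the classes $\Omega^v$ are.*

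*Proof.* Expand (9) as a graph sum, as in [PPZ, §2]. A vertex that becomes unstable on forgetting the last $m$ legs has genus 0 and carries more $\psi$-classes than its dimension, so it contributes zero. At the other vertices, the $\psi$-classes of the remaining half-edges can be replaced by their pull-backs, because the differences are killed by the factors $\psi_{n+i}$. Applying (6) at each vertex proves the first claim.

The graph sum shows that $\det(q_1\circ)^L\Omega^v_{g,n}[q]$ is a polynomial, with $L$ and the degree bounded in terms of $g,n,\ell$. Each of its coefficients is a finite sum of products of Taylor coefficients of $\det(q_1\circ)^L$ and of (9). This proves the other claims. ∎

So $\Omega^v[q]$ is defined for all $v\in M$, provided $q_1$ is invertible. For $q=N_v$, multiplication by $q_1$ is $-\frac{1-d}2U^{-1}$. Hence $\Theta^v$ is holomorphic on $M\setminus\Delta$.

## 3. Regularity on the discriminant

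Put $\nu_u(z)=\sum_{k\ge1}(2k-1)!!\,(-z/2u)^k$.

**Lemma 2.** *Let $\delta=\sum_{k\ge1}\delta_kz^k$. For $n\ge1$, the class $\kappa_{g,n}[c\nu_u+\delta]$ is holomorphic in $(u,c,\delta)$ near every point with $u=0$ and $c\ne0$. For $n=0$ the same holds after subtracting $(2uc^2)^{1-g}K_{3g-3}$.*

*Proof.* The class is a polynomial in $u^{\pm1}$, $c$, $(c-2u\delta_1)^{-1}$ and finitely many $\delta_k$. So it has a pole of finite order at $u=0$, and its Laurent coefficients there are polynomials in $c^{\pm1}$ and $\delta$. It therefore suffices to treat each Taylor coefficient in $\delta$ separately. By (6) these are push-forwards of $\psi$-monomials times
$$\kappa_{g,n'}[c\nu_u]=c^{2-2g-n'}\sum_m(2u)^{2g-2+n'-m}K_m,\qquad n'\ge n.$$
By Theorem K, a negative power of $u$ occurs only for $n'=0$ and $m=3g-3$. ∎

Differentiation shows that $\xi_k=\xi^{(k)}(0)$, where $\xi(\lambda)$ solves
$$(U-\lambda)\,\xi'(\lambda)=(\mu+\tfrac12)\,\xi(\lambda),\qquad \xi(0)=e. \tag{10}$$
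Let $v_0\in\Delta$ be tame, and let $u=u_1$ be the eigenvalue that vanishes at $v_0$.

**Lemma 3.** *Near $v_0$ there is a holomorphic function $c(v)$, with $c(v_0)=1-d$, such that all coefficients of*
$$R^{-1}N_v-c\,\nu_u(z)\,\mathbf 1_1$$
*are holomorphic. Moreover $\xi=\xi^++\xi^-$, where $\xi^\pm$ has monodromy $\pm1$ around $\lambda=u$, and*
$$\eta\bigl(U\xi^-(0),\xi^-(0)\bigr)=u\,c^2\eta_1. \tag{11}$$

*Proof.* Put $\zeta=u-\lambda$. Let $P$ be the orthogonal projection onto $\mathbf 1_1$, and put $\Pi=P(2\mu+1)$. Since $\mu$ is skew, $P\mu P=0$. Hence $\Pi$ is a projection onto $\mathbb C\mathbf 1_1$, and $\Pi e=(1-d)\mathbf 1_1$.

The equation (10) has a simple pole at $\zeta=0$ with residue $-\Pi/2$. The exponents $0$ and $-\frac12$ are non-resonant. So there is a fundamental solution $G(\zeta)(1-\Pi+\zeta^{-1/2}\Pi)$, with $G$ holomorphic in $(v,\zeta)$ near $(v_0,0)$ and $G(0)=1$. Define $c$ by $\Pi G(u)^{-1}e=c\,\mathbf 1_1$. Then $c(v_0)=1-d$, and
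$$\xi^+=G(\zeta)(1-\Pi)G(u)^{-1}e,\qquad \xi^-=c\,(u/\zeta)^{1/2}G(\zeta)\mathbf 1_1 .$$
The function $\xi^+$ is holomorphic in $(v,\lambda)$.

For $k\in\mathbb Z$ put $\sigma_k(\zeta)=\frac{\Gamma(k+1/2)}{\Gamma(1/2)}\zeta^{-k-1/2}$. Then $\partial_\lambda\sigma_k=\sigma_{k+1}$ and $\zeta\sigma_{k+1}=(k+\frac12)\sigma_k$. Following [G2], expand
$$\zeta^{-1/2}G(\zeta)\mathbf 1_1=\sum_{m\ge0}(-1)^m\,\sigma_{-m}(\zeta)\,Y_m,\qquad Y_0=\mathbf 1_1.$$
Equation (10) becomes $(u-U)Y_{m+1}=(m+\mu)Y_m$. This relation determines $(1-P)Y_{m+1}$, and applying $P$ to the next relation determines $PY_{m+1}$. Comparison with (7) gives $Y_m=R_m\mathbf 1_1$. Therefore
$$(\xi^-)^{(k)}(0)=c\sum_{m\ge0}(-1)^m\,u^{1/2}\sigma_{k-m}(u)\,R_m\mathbf 1_1 .$$
The terms with $m\ge k$ form a convergent power series in $u$, so their sum is holomorphic. For $j\ge1$ we have $u^{1/2}\sigma_j(u)=(2j-1)!!/(2u)^j$. So the terms with $m<k$ contribute exactly $c\,\nu_u(z)R(z)\mathbf 1_1$ to $N_v$. This proves the first claim.

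By (10) and the skewness of $\mu$, the quantity $\eta((U-\lambda)\xi^-,\xi^-)$ is independent of $\lambda$. Its limit as $\zeta\to0$ is $uc^2\eta_1$, which gives (11). ∎

**Proof of Theorem A(1).** Consider the graph sum near a tame point $v_0\in\Delta$. Legs and edges are holomorphic. For $i\ne1$, the series $y^i$ is holomorphic by Lemma 3, and its linear coefficient $-\frac{1-d}{2u_i}$ is nonzero. So vertices labelled $i\neq1$ are holomorphic. Vertices labelled $1$ of positive valence are holomorphic by Lemmas 2 and 3.

A vertex of valence zero occurs only in the graph with no legs and no edges. Hence $\Theta^v_{g,n}$ is holomorphic near $v_0$ for $n\ge1$, and
$$\Theta^v_{g,0}=(2uc^2\eta_1)^{1-g}K_{3g-3}+\text{holomorphic}. \tag{12}$$

It remains to treat $\Delta\cap\mathcal B$. We have $U(v+se)=U(v)+s$. So $\mathcal B$ is locally invariant under translation by $e$, while no component of $\Delta$ is. Thus $\Delta\cap\mathcal B$ has codimension at least two, and Hartogs' theorem finishes the proof. ∎

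## 4. Proof of Theorem C

We use these standard facts about the Frobenius manifold $\mathfrak h/W$ [Du]. Write $v=\varpi(p)$, and let $\nabla$ denote the gradient for $\eta$.

* The functions $\eta(v,e_i)$ are basic invariants of degrees $m_i+1$. The field $hE$ is the Euler field of $\mathfrak h$.
* $\det U$ is a nonzero multiple of $\prod_{\alpha>0}(\alpha,p)^2$.
* $\eta(U\nabla f,\nabla f')=(df,df')$. This fixes the scale of $\varpi$.
* If $f$ is linear on $\mathfrak h$, viewed locally as a function of $v$, then $\nabla f(v-\lambda e)$ solves the differential equation in (10).

The gradient of $\eta(v,e)$ is $e$, and $Ue=E$. So the first and third facts give
$$\eta(v,e)=(p,p)/2h. \tag{13}$$

**Polynomiality.** The degree $j$ part of $\Omega^v_{g,n}(e_{i_1},\dots,e_{i_n})$ is a polynomial in $v$. As a function of $p$ it is homogeneous of degree
$$(h-2)(g-1)+\sum_s(m_{i_s}-1)-hj .$$
By (9), the same homogeneity holds for $\Omega^v[q]$ if the $e_i$-component of $q_k$ is given degree $h(1-k)+1-m_i$. By (1), the $e_i$-component of $\xi_k$ has degree $1-m_i-hk$, which is smaller by $h$. By (8), substituting $q=N_v$ therefore raises the degree by $h(2g-2+n)$, to $h(j_0-j)$.

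Lemma 1 shows that $\Theta^v$ is rational in $v$. The components covered by Theorem A(1) are also holomorphic on $H$, so they are polynomial.

**Formula (5).** By (13), $e=\nabla(a,p)$ at the point $p=ha$. Hence $\xi(\lambda)$ is the gradient of the linear function $(a,p)$ at $v-\lambda e$, on the branch through $ha$.

Let $a$ be near a generic point of the wall $\alpha^\perp$, whose image is tame. The monodromy around $\lambda=u$ acts on $p$ by the reflection in $\alpha$. So $\xi^-=\frac12(\alpha,a)\nabla(\alpha,p)$, and (11) gives
$$2uc^2\eta_1=(\alpha,a)^2 .$$
By (12) and Theorem K, the difference of the two sides of (5) is regular at the generic point of every wall. It is rational and has no other poles, so it is a polynomial. It is homogeneous of degree $2-2g<0$, so it vanishes. ∎

## 5. Proof of Theorem A(2)

Let $\mathcal A[v,q]$ be the potential of $\Omega^v[q]$, defined like $\mathcal A_v$. By (9), as formal series in $T\in zH[z]$,
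$$\mathcal A[v,-ze+T](r)=\mathcal A[v,-ze](r+T)-\mathcal A[v,-ze](T). \tag{14}$$
Here the genus 0 terms with at most two insertions of $r$ vanish for dimension reasons. By Lemma 1, each Taylor coefficient of $\mathcal A[v,q]$ is rational in finitely many $q_k$. So an identity among these coefficients that holds formally at $q=-ze$ holds whenever $q_1$ is invertible.

Homogeneity of $\Omega$ and the dilaton equation give, for the correlators of $\Omega^v$ with $2g-2+n>0$,
$$\bigl\langle A_1,\dots,A_n,\,E+\tfrac{3-d}2ez\bigr\rangle_g=\sum_i\bigl\langle A_1,\dots,[(D+U/z)A_i]_+,\dots,A_n\bigr\rangle_g .$$
Here $A_i\in H[z]$ and $z$ stands for $\psi$. Note that $(D+U/z)(ze)=E+\frac{3-d}2ez$. Adding the cases $(g,n)=(0,2)$ and $(1,0)$, we obtain the usual $L_0$-constraint
$$\partial_{[(D+U/z)(r+q)]_+}\mathcal A[v,q]+\frac{\eta(Ur_0,r_0)}{2\epsilon^2}+c_\Omega=0$$
for $q=-ze$. By (14) it holds for all $q$ with $q_1$ invertible. The recursion (1) says exactly that
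$$(D+U/z)N_v=-\tfrac{1-d}2\,e .$$
This proves (2) off $\Delta$, and on $\Delta$ by continuity.

For tame $v$, the tau-functions of the Dubrovin–Zhang hierarchy of $\Omega^v$ are defined by translation-invariant equations [DZ, BPS]. These express the second derivatives of $\epsilon^2\log\tau$ through the functions $w_i=\epsilon^2\partial_{1,0}\partial_{i,0}\log\tau$. At each order in $\epsilon$ the expressions are power series in $w$ and polynomials in its derivatives. The potential $\mathcal A[v,-ze]$ satisfies these equations. For $\mathcal A[v,q]$ we have $w=0$ at $r=\epsilon=0$, so each Taylor coefficient of the equations is rational in $q$. By (14) they hold for all $q$ with $q_1$ invertible, and in particular for $N_v$. ∎

## 6. Proof of Theorem B

### 6.1. Input from the theory of DS hierarchies

The DS hierarchy acts on gauge classes of operators $\epsilon\partial_X+I+b(X)$, with $b$ in the positive Borel subalgebra. Write $\partial_{i,k}=\partial/\partial t^{i,k}$. We use three known facts.

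**(D1) Tau structure** [BDY, Wu]. The gauge-invariant differential polynomials are freely generated by normal coordinates $w_i=\eta(w,e_i)$. A function $e^F$ is a tau-function if and only if
$$\epsilon^2\partial_{i,k}\partial_{j,l}F=\omega_{i,k;j,l}(w,\epsilon w_X,\dots),\qquad w_i=\epsilon^2\partial_X\partial_{i,0}F,$$
where the $\omega_{i,k;j,l}$ are fixed polynomials.

**(D2) The ADE Witten conjecture** ([FSZ, FJR, FFJMR]; see [BDY, Theorem-ADE]). After a linear normalization of the times, which we adopt, $\exp F^{\rm top}$ is a tau-function, where $F^{\rm top}=\mathcal A[0,-ze]$.

**(D3) The Miura map** [DS, DLZ, LRZ]. Restricting $w$ to $b=\varphi(X)\in\mathfrak h$ gives
$$w=\mathfrak m(\varphi)=\varpi(\varphi/\gamma)+O(\epsilon)$$
for a constant $\gamma\ne0$, after composing $\varpi$ with an automorphism of the root system if necessary. The component $\mathfrak m_i$ is homogeneous of weight $m_i+1$, where $\varphi$ and $\epsilon\partial_X$ have weight 1. The map $\mathfrak m$ sends the modified flows, which have the form $\partial_{i,k}\varphi=\partial_X\mathcal C_{i,k}(\varphi)$ with differential polynomials $\mathcal C_{i,k}$, to the DS flows.

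Up to scale, the gauge invariant of weight 2 is $\frac12(b_0,b_0)+(I,b_1)+\epsilon(\rho,\partial_Xb_0)$, where $b_j$ is the component of $b$ of height $j$. Together with (13), this gives
$$\mathfrak m_1(\varphi)=\frac1{h\gamma^2}\Bigl(\tfrac12(\varphi,\varphi)+\epsilon(\rho,\varphi_X)\Bigr). \tag{15}$$
We show below that $\gamma^2=-1$. The sign of $\varpi$ is then fixed by requiring $\gamma=\sqrt{-1}$, replacing $\varpi(p)$ by $\varpi(-p)$ if needed.

Let $F_a$ denote the right side of (4). We check that $e^{F_a}$ is a tau-function, that it is normalized as required, and that its initial operator is (3).

### 6.2. The tau-function property

Put
$$F[v,q](t)=\mathcal A[v,q]([S_vt]_+)+\frac{Q_v(t,t)}{2\epsilon^2}.$$
By Lemma 1, its Taylor coefficients lie in
$$\mathcal R=\mathbb C[v,q_1,q_2,\dots][\det(q_1\circ)^{-1}].$$
The descendant–ancestor formula [KM, G1] says that $F[v,-ze](t)-F^{\rm top}(v+t)$ is affine in $t$. Together with (14), it gives the following identity of formal series in $v,T,t$:
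$$F[v,-ze+T](t)=F^{\rm top}\bigl(t+v+[S_v^{-1}T]_+\bigr)+\text{affine in }t. \tag{16}$$
The ring $\mathcal R$ embeds in the ring of formal series in $(v,T)$. This has the following consequence.

**Transfer principle.** *A polynomial identity with constant coefficients among the derivatives of order at least 2 of the genus components of $F^{\rm top}$ holds for every $F[v,q]$.*

By (D1) and (D2), every $e^{F[v,q]}$ is therefore a tau-function. In particular $e^{F_a}$ is one, since $F_a-F[v,N_v]$ is linear in $t$. For $a$ on a wall this follows by continuity from Theorem C.

### 6.3. Normalization and self-similarity

The $e_j$-component of $S_ke_i$ has degree $hk+m_i-m_j$ in $p$, and $Q_v(e_iz^k,e_jz^l)$ has degree $h(k+l)+m_i+m_j$. Taking $A=E$ in the definitions of $S_v$ and $Q_v$ therefore gives
$$S_vD=(D+U/z)S_v,\qquad 2Q_v(Dt,t)=\eta(Ur_0,r_0),\quad r=[S_vt]_+.$$
We also have $De=e/h=\frac{1-d}2e$ and $Q_v(e,e)=\eta(v,e)=h(a,a)/2$.

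The integral in $c_\Omega$ vanishes for degree reasons. Hence $c_\Omega=\ell(h+1)/24h=(\rho,\rho)/2h^2$, by the Freudenthal–de Vries formula. Equation (2) now yields
$$\partial_{D(t-e)}F_a=-\frac{(a,a)}{2\epsilon^2}-\frac{(\rho,\rho)}{2h^2}. \tag{17}$$
As $F_a(0)=0$, the normalization conditions hold.

Apply $\epsilon^2\partial_X\partial_{i,0}$ to (17) and restrict to $t=Xe$. This gives $((X-1)\partial_X+m_i+1)w_i=0$, so
$$w_i(X)=\frac{c_i}{(1-X)^{m_i+1}},\qquad c_i=\eta(v,e_i)+\sum_{g\ge1}\epsilon^{2g}\int_{\overline{\mathcal M}_{g,2}}\Theta^v_{g,2}(e,e_i). \tag{18}$$
By Theorem C, $c_i$ is a homogeneous polynomial of degree $m_i+1$ in $(a,\epsilon)$, and it is $W$-invariant. So at $\epsilon=1$ the map $v\mapsto(c_i)$ is triangular, and hence bijective. This gives the last assertion of Theorem B once (4) is proved.

Restricting (17) itself to $t=Xe$ gives
$$c_1=\frac{h^2(a,a)+\epsilon^2(\rho,\rho)}{2h}. \tag{19}$$

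It remains to prove that (18) is the Miura image of (3) to all orders in $\epsilon$.

### 6.4. Quasi-triviality

We need the quasi-triviality of Dubrovin and Zhang [DZ] for all the solutions $F[v,q]$, and we derive it in that form. Let $\bar v(t)$ be the genus 0 part of $w(t)$, and put $v^{(k)}=\partial_X^k\bar v(0)$. Then $v^{(0)}=v$, and for $k\ge1$,
$$\eta(v^{(k)},A)=\int_{\overline{\mathcal M}_{0,k+2}}\Omega^v_{0,k+2}[q](A,e,\dots,e).$$
The graph sum and the identity $\int_{\overline{\mathcal M}_{0,k+2}}\kappa_{k-1}=1$ give
$$v'=-q_1^{-1},\qquad v^{(k)}=q_k\circ(v')^{k+1}+(\text{terms in }v,q_1,\dots,q_{k-1})\quad(k\ge2).$$
Thus $\mathcal R=\mathbb C[v,v',v'',\dots][\det(v'\circ)^{-1}]$, and the jet variables are algebraically independent.

We can therefore write $w(0)$ as
$$\widehat w=v+\sum_{g\ge1}\epsilon^{2g}w^{[g]}(v,v',\dots),\qquad w^{[g]}\in H\otimes\mathcal R .$$
Give $v^{(k)}$ *differential degree* $k$. By (8), $w^{[g]}$ has differential degree $2g$.

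The substitution $(v,T)\mapsto v+[S_v^{-1}T]_+$ is formally invertible. So (16) shows that
$$w(t)=\widehat w\bigl(\bar v(t),\bar v'(t),\dots\bigr) \tag{20}$$
holds for $F^{\rm top}$ identically in $t$. After clearing denominators, the transfer principle gives (20) for every $F[v,q]$. It also gives the equations of the principal hierarchy [Du],
$$\partial_{i,k}\bar v=(S_k(\bar v)e_i)\circ\bar v'.$$
Let $\partial_{i,k}$ act on $\mathcal R$ by these equations. Evaluating at $t=0$ shows that $\widehat w$ satisfies the DS hierarchy identically in $\mathcal R[[\epsilon]]$.

Let $\mathcal J$ be obtained from $\mathcal R$ by adjoining $p$, with $v=\varpi(p)$, and inverting $\prod_{\alpha>0}(\alpha,p)$. All the derivations extend to $\mathcal J$.

**Lemma 4.** *Let $\Phi\in\mathcal J$ have differential degree $k\ge1$. Suppose that $\partial_{i,m}\Phi\in\partial_X\mathcal J$ for all $i,m$. Then the variational gradient $\Psi$ of $\Phi$ with respect to $v$ is zero.*

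*Proof.* Put $Y=v'\circ\Psi$, which has differential degree $k+1$. Let $f=\sum_mS_mA_m$ be a finite sum with constant $A_m\in H$. Integration by parts shows that $\eta(Y,f)$ is a total derivative, so its variational derivative vanishes.

Put $f_j=\partial_e^jf=\sum_mS_{m-j}A_m$. Then $\partial_Af_j=A\circ f_{j+1}$, and in particular $\partial_Xf_j=v'\circ f_{j+1}$. Hence, for every $A\in H$,
$$\eta(Y\circ A,f_1)+\sum_{s\ge0}(-\partial_X)^s\,\eta\Bigl(\frac{\partial Y}{\partial v^{(s)}}A,\ f_0\Bigr)=0 .$$
At a given $v$, any finite number of the vectors $f_j$ can be prescribed freely, because they depend triangularly on the $A_m$. So the coefficient of each $f_j$ in this identity vanishes.

Suppose that the highest jet variable occurring in $Y$ is $v^{(s)}$ with $s\ge2$. The coefficient of $f_s$ gives $(v')^s\circ\frac{\partial Y}{\partial v^{(s)}}A=0$ for all $A$. This is a contradiction, since $v'$ is invertible.

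So $Y$ involves no jet variable beyond $v'$. The coefficient of $f_1$ then gives $Y\circ A=v'\circ\frac{\partial Y}{\partial v'}A$. Take $A=v'$ and use Euler's identity to get $Y\circ v'=(k+1)\,Y\circ v'$. Hence $Y=0$ and $\Psi=0$. ∎

### 6.5. The initial operator

The differential of $\varpi$ is invertible over $\mathcal J$. So the equation $\mathfrak m(\Phi)=\widehat w$ has a unique solution of the form
$$\Phi=\gamma p+\sum_{k\ge1}\epsilon^k\Phi_k,\qquad \Phi_k\in\mathfrak h\otimes\mathcal J,$$
and $\Phi_k$ has differential degree $k$.

The linearization of $\mathfrak m$ at $\Phi$ is invertible modulo $\epsilon$, and hence injective. It sends both $\partial_{i,m}\Phi$ and $\partial_X\mathcal C_{i,m}(\Phi)$ to the DS flow of $\widehat w$, so these two are equal. Lemma 4 therefore applies to every component of every $\Phi_k$.

Let $a$ be regular. By (18), $\bar v(X)=\varpi(p_a(X))$ with $p_a(X)=ha/(1-X)$. By (20), evaluating $\Phi$ on the curve $p_a$ gives the unique formal solution $\varphi(X)$ of $\mathfrak m(\varphi)=w(X)$ with leading term $\gamma p_a$.

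The ansatz $\varphi=\beta/(1-X)$ turns this equation into a system of homogeneous polynomial equations in $(\beta,a,\epsilon)$. The formal implicit function theorem solves that system. By uniqueness,
$$\varphi=\frac{\beta}{1-X},\qquad \beta=\gamma ha+\sum_{k\ge1}\epsilon^k\beta_k(a),\qquad \Phi_k\big|_{p_a}=\frac{\beta_k(a)}{1-X},$$
where $\beta_k$ is homogeneous of degree $1-k$ in $a$.

On the circle $|X-1|=1$, the point $p_a(X)$ is regular and $v'=hE/(1-X)$ is invertible. So every element of $\mathcal J$ is regular and single-valued along this closed curve, and
$$\beta_k(a)=-\frac1{2\pi\sqrt{-1}}\oint_{|X-1|=1}\Phi_k\big|_{p_a}\,dX .$$
By Lemma 4, the first variation of this integral vanishes. Hence $\beta_k$ is independent of $a$. Homogeneity then forces $\beta_k=0$ for $k\ge2$.

Finally, substitute $\beta=\gamma ha+\epsilon\beta_1$ into (15) and compare with (19):
$$\gamma^{-2}\bigl((\beta+\epsilon\rho,\beta+\epsilon\rho)-\epsilon^2(\rho,\rho)\bigr)=h^2(a,a)+\epsilon^2(\rho,\rho).$$
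The coefficient of $\epsilon$ gives $(a,\beta_1+\rho)=0$ for all regular $a$, so $\beta_1=-\rho$. The coefficient of $\epsilon^2$ then gives $\gamma^2=-1$. Thus
$$w(X)=\mathfrak m\Bigl(\frac{\sqrt{-1}\,ha-\epsilon\rho}{1-X}\Bigr)$$
for regular $a$. Both sides are polynomial in $a$, so this holds for all $a\in\mathfrak h$. The initial operator of $e^{F_a}$ is therefore (3), and Theorem B is proved. ∎
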